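\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\title{Mixing times for block and single-site dynamics of the Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Levin, Peres, and Wilmer asked whether heat-bath dynamics with blocks of bounded size always has a mixing time comparable to that of single-site dynamics. We study this question for Ising models with bounded degrees, couplings, and fields. For ferromagnets, the two mixing times agree up to a constant factor from the extremal initial states, and from the worst initial state at accuracy \(1/n\). At fixed accuracy they agree up to a factor \(O(\log n)\). The proof combines the schedule embeddings of Yang and Zhong with an exact inequality between a block update and a bounded number of sweeps. When couplings of both signs are allowed, the answer is negative. We construct models on \(n\) vertices, at a fixed temperature and with blocks of size at most two, in which one dynamics mixes in time \(O(\log n)\) and the other needs time \(\Omega(n/\log n)\). Either of the two can be the slow one. The ratio is optimal up to a factor \(O(\log^2 n)\).
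\end{abstract}

\section{Introduction and main results}\label{sec:intro}

A standard way to analyse Glauber dynamics is to study a chain that resamples whole blocks of spins and then return to single-site updates. For the spectral gap the return costs only a constant, because the two Dirichlet forms are comparable. The total-variation mixing time has no such variational description. It also depends on the route taken far from equilibrium, and a bounded change in the update rule can alter that route.

Let \(G=(V,E)\) have \(n\ge4\) vertices and degrees at most \(\Delta\). We write the Ising measure in occupation variables,
\begin{equation}\label{eq:ising}
  \pi(\sigma)\propto\exp\Bigl(\sum_{uv\in E}J_{uv}\sigma_u\sigma_v+\sum_{v\in V}h_v\sigma_v\Bigr),
  \qquad \sigma\in\{0,1\}^V,\qquad |J_{uv}|,|h_v|\le K.
\end{equation}
Passing to the spins \(2\sigma_v-1\) preserves the signs of the couplings. The model is \emph{ferromagnetic} if all \(J_{uv}\ge0\). A \emph{block system} is a family \(\cB\) of nonempty subsets of \(V\), each of size at most \(b\), such that every vertex lies in at least one and at most \(b\) of them. Each block carries a rate-one Poisson clock. When it rings, the block is resampled from \(\pi\) conditioned on the other spins. One unit of time thus corresponds to order \(n\) updates. The system \(\cS\) of all singletons gives the single-site dynamics. Let \(H^\cB_t\) be the semigroup, let \(\one\) and \(\zero\) be the constant configurations, and put
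\begin{align*}
  d_\cB(t)&=\max_\sigma\|H^\cB_t(\sigma,\cdot)-\pi\|_\TV, &
  t_\cB(\varepsilon)&=\inf\{t:d_\cB(t)\le\varepsilon\},\\
  d^*_\cB(t)&=\|H^\cB_t(\one,\cdot)-H^\cB_t(\zero,\cdot)\|_\TV, &
  t^*_\cB&=\inf\{t:d^*_\cB(t)\le1/4\}.
\end{align*}

The relaxation times of \(\cB\) and \(\cS\) agree up to a factor depending only on \(\Delta,K,b\); see~\cite{martinelli} or~\cite[Chapter~15]{lp}. Levin, Peres, and Wilmer asked whether the same holds for mixing times, in their list of open problems on the Ising model~\cite[Section~26.1]{lp}. Since \(\min_\sigma\pi(\sigma)\ge e^{-O(n)}\), the comparison of relaxation times shows that \(t_\cS(1/4)\) and \(t_\cB(1/4)\) differ by at most a factor \(O(n)\). Peres and Winkler~\cite{pw} used their censoring inequality to deduce \(O(\log n)\) single-site mixing of monotone systems from contraction of a block dynamics. Blanca, Caputo, Chen, Parisi, \v Stefankovi\v c, and Vigoda~\cite{bccpsv} obtained such a transfer without monotonicity. Both results start from contraction, which is a stronger hypothesis than a bound on the mixing time.

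Our first theorem treats ferromagnets and assumes nothing about the speed of mixing. In particular, it applies at critical and low temperatures.

\begin{theorem}[Comparison for ferromagnets]\label{thm:ferro}
There is \(C=C(\Delta,K,b)\) such that every ferromagnetic model~\eqref{eq:ising} and every block system \(\cB\) satisfy
\[
  \frac1C\le\frac{t^*_\cS}{t^*_\cB}\le C,\qquad
  \frac1C\le\frac{t_\cS(1/n)}{t_\cB(1/n)}\le C,\qquad
  \frac1{C\log n}\le\frac{t_\cS(1/4)}{t_\cB(1/4)}\le C\log n.
\]
\end{theorem}

The second theorem shows that the general answer is negative, and that the bound \(O(n)\) on the ratio is nearly attained in both directions.

\begin{theorem}[Separation with couplings of both signs]\label{thm:sep}
There are absolute constants \(\Delta,K,b,c,C\) such that, for arbitrarily large \(n\), each of the following occurs for some model~\eqref{eq:ising} and some block system \(\cB\) consisting of all singletons and some edges of \(G\):
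\begin{enumerate}
\item[(a)] \(t_\cB(1/n)\le C\log n\) and \(t_\cS(1/4)\ge cn/\log n\);
\item[(b)] \(t_\cS(1/n)\le C\log n\) and \(t_\cB(1/4)\ge cn/\log n\).
\end{enumerate}
\end{theorem}

At accuracy \(1/n\), then, the ratio is bounded for ferromagnets and can be of order \(n/\log^2n\) in general. One point is not resolved here. For ferromagnets, which are the setting of the list in~\cite{lp}, we do not know whether the factor \(\log n\) in the last part of Theorem~\ref{thm:ferro} can be removed.

The method behind Theorem~\ref{thm:ferro} comes from Yang and Zhong~\cite{yz}, who compared synchronous and continuous-time majority dynamics. They let each site advance as soon as its neighbours are ready, so that censoring compares two schedules at a constant cost in time. Lemma~\ref{lem:embed} adapts their two embeddings. These embeddings compare words in the same updates, whereas a block update is in general not a finite product of single-site updates. Lemma~\ref{lem:sweep} supplies the missing inequality.

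For Theorem~\ref{thm:sep}, the closest earlier results are the examples of Ding and Peres~\cite{dp} and of Hermon and Kozma~\cite{hk}, in which a bounded change of edge weights changes the order of the mixing time of a random walk. As they do, we let a small change of rates steer the chain onto a long route. Holroyd~\cite{holroyd} gave finite examples of non-monotone systems in which an extra update delays mixing. Our models encode a symmetric threshold network~\cite{hopfield}, protected from noise by the multiplexing of von Neumann~\cite{vn} and Pippenger~\cite{pippenger}. The last step uses space--time clusters of defects, in the spirit of~\cite{gss}.

\paragraph{Overview of the proof.}
Section~\ref{sec:comp} compares the two dynamics from the extremal states, and Section~\ref{sec:ferro} deduces Theorem~\ref{thm:ferro}. Section~\ref{sec:sep} can be read on its own. It builds a long fuse whose end sets off a global alarm. Depending on the update rates, sensors along the fuse either set off the alarm at once or never do.

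\section{A two-sided comparison of block and single-site updates}\label{sec:comp}

In this section and the next, the model is ferromagnetic and constants depend only on \(\Delta,K,b\).

\begin{theorem}[Comparison from the extremal states]\label{thm:bridge}
There is a constant \(C\) such that, for all \(t\ge0\),
\begin{align}
  d^*_\cB(bt)&\le d^*_\cS(t),\label{eq:easy}\\
  d^*_\cS\bigl(C(t+\log n)\bigr)&\le d^*_\cB(t)+n^{-3}.\label{eq:hard}
\end{align}
\end{theorem}

We prove it after setting up the censoring order and two lemmas.

\subsection{Censoring and repeated sweeps}

Let \(P_B\) denote conditional expectation under \(\pi\) given the spins outside \(B\), and write \(P_v=P_{\{v\}}\). For a word \(w=(B_1,\dots,B_k)\) put \(P_w=P_{B_1}\cdots P_{B_k}\). Following Fill and Kahn~\cite{fk}, write \(Q\preceq R\) if
\[
  \pi(g\,Qf)\le\pi(g\,Rf)\qquad\text{for all increasing }f,g.
\]
Each \(P_B\) is self-adjoint and maps increasing functions to increasing functions. The relation \(\preceq\) is therefore preserved by multiplication, on either side, by products and averages of such operators. The FKG inequality for the conditional law on \(B\) gives \(P_B\preceq I\). Hence
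\begin{equation}\label{eq:censor}
  P_w\preceq P_{w'}\quad\text{if }w'\text{ is a subword of }w,
  \qquad P_B=P_BP_v\preceq P_v\quad\text{if }v\in B.
\end{equation}
The first statement is the censoring inequality of~\cite{pw}.

For an increasing \(f\) with values in \([0,1]\), set
\[
  \Phi_f(Q)=Qf(\one)-Qf(\zero)=\pi(g_0\,Qf),\qquad
  g_0=\frac{1_{\{\one\}}}{\pi(\one)}-\frac{1_{\{\zero\}}}{\pi(\zero)}.
\]
Since \(g_0\) is increasing, \(Q\preceq R\) implies \(\Phi_f(Q)\le\Phi_f(R)\). Also \(0\le\Phi_f(P_w)\le1\). The signed measure \(H^\cB_t(\one,\cdot)-H^\cB_t(\zero,\cdot)\) has the increasing density \(H^\cB_tg_0\), so its positive part lives on an increasing event. Thus
\begin{equation}\label{eq:dual}
  d^*_\cB(t)=\max_f\Phi_f(H^\cB_t).
\end{equation}

\begin{lemma}[Sweeps dominate a lazy block update]\label{lem:sweep}
There is an integer \(j\), depending only on \(\Delta,K,b\), with the following property. If \(1\le|B|\le b\) and \(S_B=\prod_{v\in B}P_v\), in any fixed order, then
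\[
  S_B^{\,j}\preceq\tfrac12(I+P_B).
\]
\end{lemma}

\begin{proof}
Fix the spins outside \(B\), let \(\nu\) be the conditional law on \(\{0,1\}^B\), and regard \(S=S_B\) as a Markov kernel on this space. For increasing \(f,g\), put
\[
  F(i)=\nu(g\,S^if)-\nu(g)\nu(f).
\]
The measure \(\nu\) is ferromagnetic, and for this measure \(P_B=P_BS^i\preceq S^i\preceq I\). Therefore
\begin{equation}\label{eq:range}
  0\le F(i)\le F(0)\qquad(i\ge0).
\end{equation}
It suffices to find \(j\) with \(F(j)\le F(0)/2\) and then average over the outside spins.

Every entry of \(S\) is at least \(p=(1+e^{K(\Delta+1)})^{-b}\). On the space of functions with \(\nu\)-mean zero, which has dimension \(r<2^b\), the eigenvalues \(\zeta_1,\dots,\zeta_r\) of \(S\) thus have modulus at most \(\rho=1-p\). Let \(\sum_{i<r}c_i\zeta^i\) be the remainder of \(\zeta^j\) modulo \(\prod_l(\zeta-\zeta_l)\), where \(j\ge2^b\). By the Cayley--Hamilton theorem, \(F(j)=\sum_{i<r}c_iF(i)\).

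Newton's interpolation formula writes the remainder as \(\sum_{k<r}a_k\prod_{l\le k}(\zeta-\zeta_l)\), where \(a_k\) is the sum of the \(\binom jk\) monomials of degree \(j-k\) in \(\zeta_1,\dots,\zeta_{k+1}\). Hence
\[
  \sum_{i<r}|c_i|\le\sum_{k<2^b}\binom jk\rho^{\,j-k}2^k .
\]
The right side is at most \(1/2\) for large \(j\), and~\eqref{eq:range} then gives \(F(j)\le F(0)/2\).
\end{proof}

\subsection{Embedding the block schedule in the single-site clocks}

Two blocks \emph{conflict} if they intersect or contain adjacent vertices. A block of \(\cB\) conflicts with at most \(\kappa=b^2(\Delta+1)\) blocks of \(\cB\), and updates of nonconflicting blocks commute. The \emph{rank} of a letter in a word is the maximal length of a subsequence that ends at this letter and in which consecutive letters conflict. The \emph{depth} of the word is its maximal rank. Parts (a) and (b) below follow~\cite[Lemmas~2.4 and~2.3]{yz}, respectively.

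\begin{lemma}[Two embeddings]\label{lem:embed}
Let \(q\ge1\) be an integer.
\begin{enumerate}
\item[(a)] Give the blocks of \(\cB\) independent Poisson clocks of rate two. If \(q\ge2e^2\kappa t\), the word of rings up to time \(t\) has depth at least \(q\) with probability at most \(bne^{-q}\).
\item[(b)] If \(w\) is a word of singletons with depth at most \(q\), then for every \(T\ge0\),
\[
  \Phi_f(H^\cS_T)\le\Phi_f(P_w)+n(2\Delta+2)^qe^{-T/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) There are at most \(bn\kappa^q\) lists of \(q\) blocks with consecutive entries in conflict. The expected number of occurrences of a given list as a subsequence is \((2t)^q/q!\le(2et/q)^q\). Sum over the lists.

(b) Let \(N[v]\) consist of \(v\) and its neighbours. Using the single-site clocks, set \(R_0(v)=0\), and let \(R_k(v)\) be the first ring of \(v\) strictly after the stopping time
\[
  Q_k(v)=\max_{u\in N[v]}R_{k-1}(u).
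\]
The wait \(R_k(v)-Q_k(v)\) is a standard exponential variable, independent of the history up to \(Q_k(v)\). Consider a fixed path \(v_1,\dots,v_q\) with \(v_k\in N[v_{k+1}]\). Since \(R_k(v_k)\le Q_{k+1}(v_{k+1})\), the \(q\) waits along it are independent. Unwinding the recursion shows that \(\max_vR_q(v)\) equals the total wait along one of at most \(n(\Delta+1)^q\) such paths. Markov's inequality for the exponential moment of order \(1/2\) shows that \(\max_vR_q(v)>T\) has probability at most \(n(2\Delta+2)^qe^{-T/2}\).

Suppose that \(\max_vR_q(v)\le T\). Assign to each letter \(v\) of \(w\), of rank \(k\), the ring \(R_k(v)\). If a letter \(u\) of rank \(k\) precedes a conflicting letter \(v\) of rank \(l\), then \(k<l\) and
\[
  R_k(u)\le R_{l-1}(u)<R_l(v).
\]
So the assigned rings are distinct, and their chronological order agrees with \(w\) on every conflicting pair. The word they form can therefore be turned into \(w\) by exchanging adjacent commuting letters. By~\eqref{eq:censor}, the full word \(w''\) of rings up to time \(T\) satisfies \(P_{w''}\preceq P_w\). Average over the clocks, using \(H^\cS_T=\EE P_{w''}\) and \(0\le\Phi_f\le1\).
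\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bridge}]
Replace each ring of a block \(B\) by an update of a uniformly chosen vertex of \(B\). This produces independent single-site clocks of rates at least \(1/b\), which we thin to rate exactly \(1/b\). Both steps are allowed by~\eqref{eq:censor}, so \(H^\cB_{bt}\preceq H^\cS_t\). With~\eqref{eq:dual}, this proves~\eqref{eq:easy}.

For~\eqref{eq:hard}, run the block clocks at rate two and apply \(\frac12(I+P_B)\) at each ring of \(B\). The average of the resulting product is \(H^\cB_t\). Replace each ring of \(B\) by the word of singletons that spells \(S_B^{\,j}\), and call the resulting random word \(w\). Lemma~\ref{lem:sweep} gives
\[
  \EE\,\Phi_f(P_w)\le\Phi_f(H^\cB_t).
\]
The replacement multiplies the depth by at most \(jb\). Take \(q=\ceil{2e^2\kappa t+\log(2bn^4)}\). By Lemma~\ref{lem:embed}(a), \(w\) has depth at most \(jbq\) except with probability \(n^{-3}/2\). On that event, apply Lemma~\ref{lem:embed}(b) with
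\[
  T=2jbq\log(2\Delta+2)+2\log(2n^4).
\]
Averaging gives \(\Phi_f(H^\cS_T)\le\Phi_f(H^\cB_t)+n^{-3}\). Since \(T\le C(t+\log n)\) and \(d^*_\cS\) is nonincreasing, \eqref{eq:hard} follows from~\eqref{eq:dual}.
\end{proof}

\begin{remark}[Why a schedule is needed]
The generators themselves are not comparable in the order \(\preceq\). Let \(B\) consist of two independent fair spins, let \(f\) be their minimum, and let \(g\) be their maximum. Then \(\pi(g(I-P_v)f)=0\) for both \(v\in B\), while \(\pi(g(I-P_B)f)=1/16\).
\end{remark}

\section{Mixing times of ferromagnets}\label{sec:ferro}

In the \emph{standard coupling}, all copies of the dynamics use the same clocks. When a block rings, its sites are sampled one at a time in a fixed order. A site receives the value \(1\) if a common uniform variable is at most its conditional probability of being \(1\), given the spins outside the block and those already sampled. For a ferromagnet this coupling preserves the order of configurations.

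Under this coupling the copies from \(\one\) and \(\zero\) disagree at \(v\) with probability at most \(d^*_\cB(t)\), and with probability at least \(e^{-bt}\). Every other copy lies between them. Hence
\begin{equation}\label{eq:basic}
  e^{-bt}\le d^*_\cB(t)\le2d_\cB(t),\qquad
  d_\cB(t)\le n\,d^*_\cB(t),\qquad
  d^*_\cB(s+t)\le d^*_\cB(s)\,d^*_\cB(t).
\end{equation}
The last inequality follows from~\eqref{eq:dual}, since \(H^\cB_tf\) is increasing with oscillation at most \(d^*_\cB(t)\).

To absorb the additive term in~\eqref{eq:hard}, we use a version of the lower bound of Hayes and Sinclair~\cite{hs}.

\begin{lemma}[Logarithmic lower bound]\label{lem:log}
There is \(c>0\) such that \(t^*_\cB\ge c\log n\) for every block system.
\end{lemma}

\begin{proof}
Let \(f(\sigma)=\sum_v\sigma_v\) and write \(H_t=H^\cB_t\). The coupling gives \(H_tf(\one)-H_tf(\zero)\ge ne^{-bt}\). A disagreement affects the update of at most \(b\Delta\) blocks, and each such update creates at most \(b\) disagreements. So \(H_sf\) is \(e^{as}\)-Lipschitz for the Hamming distance, with \(a=b^2\Delta\).

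Let \((X_s)\) be the dynamics. The martingale \(H_{t-s}f(X_s)\) has jumps of size at most \(be^{at}\), occurring at rate at most \(bn\). From any deterministic start, \(f(X_t)\) therefore has variance at most \(b^3nte^{2at}\). Chebyshev's inequality gives
\[
  d^*_\cB(t)\ge1-8b^3te^{2(a+b)t}/n.
\]
For large \(n\) this exceeds \(1/4\) at \(t=(\log n)/(4(a+b))\). For bounded \(n\), use \(d^*_\cB(t)\ge e^{-bt}\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ferro}]
Let \((\cC,\cC')\) be either \((\cB,\cS)\) or \((\cS,\cB)\). In both cases Theorem~\ref{thm:bridge} gives
\begin{equation}\label{eq:both}
  d^*_{\cC'}\bigl(C(t+\log n)\bigr)\le d^*_\cC(t)+n^{-3}.
\end{equation}
At \(t=2t^*_\cC\), the right side is at most \(1/16+1/64\). Lemma~\ref{lem:log} then yields \(t^*_{\cC'}\le C't^*_\cC\), which is the first assertion.

Next let \(s=t_\cC(1/n)\). By~\eqref{eq:basic}, \(e^{-bs}\le d^*_\cC(s)\le2/n\le n^{-1/2}\). Thus \(\log n\le2bs\) and \(d^*_\cC(6s)\le n^{-3}\). From~\eqref{eq:both} and~\eqref{eq:basic},
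\[
  d_{\cC'}\bigl(C(6+2b)s\bigr)\le2n^{-2}\le1/n,
\]
which is the second assertion.

Finally, \eqref{eq:basic} gives \(t_{\cC'}(1/4)\le\ceil{\log_4(4n)}\,t^*_{\cC'}\) and \(t^*_\cC\le2t_\cC(1/4)\). The third assertion now follows from the first.
\end{proof}

\section{The separating models}\label{sec:sep}

\subsection{A threshold network and its Ising model}

Fix a large integer \(M\) and a parameter \(\theta\in\{40,95\}\). The network has \emph{nodes} \(x_i,w_i,z_i\) for \(1\le i\le M\), and \(y_i\) for \(1\le i<M\). Each node carries a value in \([0,1]\), which we denote by the same symbol. Write \(j\approx i\) if \(j=i\), \(j=\floor{i/2}\), or \(i=\floor{j/2}\), where \(1\le i,j\le M\). With the conventions \(x_0=1\) and \(x_{M+1}=y_M=0\), the \emph{inputs} of the nodes are
\begin{equation}\label{eq:inputs}
\begin{aligned}
  \varphi_{x_i}&=100(x_{i-1}+x_i+x_{i+1}+w_i+y_i)-10,\\
  \varphi_{w_i}&=100(x_i+z_i)-20,\\
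  \varphi_{y_i}&=100(x_i-z_i)-\theta,\\
  \varphi_{z_i}&=100(w_i-y_i)+10^5\sum_{j\approx i}z_j-50.
\end{aligned}
\end{equation}
A node will move towards \(1\) when its input is positive and towards \(0\) when it is negative. The \(x_i\) form a fuse, lit at its left end. The \(z_i\) form an alarm that spreads along a binary tree. The sensor \(w_i-y_i\) grows while \(x_i\) is between \(0.2\) and \(\theta/100\), and it starts the alarm if it passes \(1/2\). Since there is no node \(y_M\), the end of the fuse always starts the alarm.

The inputs have the form \(\varphi_a(p)=\sum_{a'}W_{aa'}p_{a'}-\theta_a\), where \(W\) is symmetric. Each row of \(W\) has at most six nonzero entries, with absolute sum at most \(\Lambda=5\cdot10^5\). Put \(\delta=10^{-4}/\Lambda\), and fix an even integer \(D\) with \(3\Lambda/\sqrt D\le\delta\). By Friedman's theorem~\cite{friedman}, for all large \(m\) there is a simple \(D\)-regular graph \(X\) on \(m\) vertices whose nontrivial adjacency eigenvalues have modulus at most \(3\sqrt D\).

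The vertices of \(G\) are the pairs \((a,u)\), with \(a\) a node and \(u\in X\). We call \(\{a\}\times X\) the \emph{population} of \(a\). Join \((a,u)\) to \((a',u')\) when \(uu'\) is an edge of \(X\) and \(W_{aa'}\ne0\), and give this edge the coupling \(\beta W_{aa'}/D\). The field at \((a,u)\) is \(-\beta\theta_a\). The conditional log-odds of the spin at \((a,u)\) is then \(\beta\psi(a,u)\), where
\[
  \psi(a,u)=\sum_{a'}W_{aa'}\,\frac1D\sum_{u'\sim u}\sigma_{(a',u')}-\theta_a.
\]
The degrees are at most \(6D\), and only the couplings between \(y_i\) and \(z_i\) are negative.

If \(\theta=40\), let \(\cB\) consist of all singletons and all edges that join a population \(z_i\) to \(w_i\) or \(y_i\). If \(\theta=95\), let it consist of all singletons and all edges inside a population \(x_i\). We may take \(b=2D+1\). In each dynamics, all vertices of a population \(a\) lie in the same number \(r_a\ge1\) of blocks. The four dynamics are as follows; the last column names what we shall prove.
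\begin{center}
\begin{tabular}{ccccc}
\(\theta\) & blocks & \(r_x\) & \(r_w=r_y\) & type\\ \hline
40 & \(\cS\) & 1 & 1 & slow\\
40 & \(\cB\) & 1 & \(D+1\) & fast\\
95 & \(\cS\) & 1 & 1 & fast\\
95 & \(\cB\) & \(D+1\) & 1 & slow
\end{tabular}
\end{center}

It remains to fix the constants. Put \(g=3(6D+1)^2\). Choose first \(L\) and then \(\beta\) so large that \(\varepsilon_0=e^{-L}+4bLe^{-\beta}\) satisfies
\begin{equation}\label{eq:constants}
  \varepsilon_0\le\delta/2,\qquad 2eg\,\varepsilon_0^{1/(4g)}\le1/2,\qquad e^{-\beta/4}\le\delta/2.
\end{equation}
Finally take \(m=\ceil{C_0\log M}\), where \(C_0\) is a large constant. Then \(n=(4M-1)m\), so \(M\) is of order \(n/\log n\). None of \(D,L,\beta,C_0\) depends on \(M\), and \(M\) is assumed large from now on.

\subsection{The population densities}

Let \(\bar\sigma_a(t)\) be the fraction of ones in population \(a\) at time \(t\).

\begin{lemma}[Equations for the densities]\label{lem:ode}
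Consider any of the four dynamics, with any initial law. With probability at least \(1-n^{-2}\), there are Lipschitz functions \(p_a:[0,M]\to[0,1]\) such that \(p_a(0)=\bar\sigma_a(0)\), \(|p_a-\bar\sigma_a|\le\delta\), and, almost everywhere,
\begin{equation}\label{eq:ode}
  p_a'=r_a(q_a-p_a),\qquad q_a\in[0,1],\qquad
  \begin{cases}
    q_a\ge1-\delta&\text{if }\varphi_a(p)\ge1,\\
    q_a\le\delta&\text{if }\varphi_a(p)\le-1.
  \end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Let \(q_a(t)\) be the probability, given the current configuration, that an update of a block \(B\) gives the value \(1\) to \(v\), averaged over the \(r_am\) pairs \((v,B)\) with \(v\in B\) in population \(a\). Then
\[
  d\bar\sigma_a=r_a(q_a-\bar\sigma_a)\,dt+d\xi_a,
\]
where \(\xi_a\) is a martingale whose jumps have size at most \(2/m\) and rate at most \(bm\). By Bernstein's inequality for martingales, its oscillation on a given unit interval exceeds \(\delta/3\) with probability at most \(2e^{-cm}\), where \(c=c(\delta,D)>0\). For large \(C_0\), with probability at least \(1-n^{-2}\) this happens for no node and no interval \([k,k+1]\subset[0,M]\).

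Define \(p_a\) by the differential equation in~\eqref{eq:ode}. Then
\[
  \bar\sigma_a(t)-p_a(t)=\int_0^te^{-r_a(t-s)}\,d\xi_a(s).
\]
Integrate by parts on each unit interval. This bounds the integral by \((\delta/3)(1+\sum_{k\ge0}e^{-k})\le\delta\).

Suppose that \(\varphi_a(p)\ge1\). Then \(\varphi_a(\bar\sigma)\ge1-\Lambda\delta\ge3/4\). The eigenvalue bound for \(X\) gives
\[
  \frac1m\sum_u\bigl(\psi(a,u)-\varphi_a(\bar\sigma)\bigr)^2\le(3\Lambda/\sqrt D)^2\le\delta^2 .
\]
So \(\psi(a,u)\ge1/2\) for all but a fraction \(16\delta^2\le\delta/2\) of the \(u\). Changing the other spin of a block changes \(\psi(a,u)\) by at most \(\Lambda/D\le1/4\). Each of these sites therefore receives the value \(1\) with probability at least \(1-e^{-\beta/4}\), in any block that contains it. Thus \(q_a\ge1-\delta\). The case \(\varphi_a(p)\le-1\) is symmetric.
\end{proof}

We say that \(a\) is \emph{driven on} when \(\varphi_a(p)\ge1\), and \emph{driven off} when \(\varphi_a(p)\le-1\). The next two lemmas are deterministic statements about solutions of~\eqref{eq:ode}, and we again write \(x_i\) for \(p_{x_i}\), and so on. By~\eqref{eq:inputs}, once \(x_i\ge0.11\), both \(x_i\) and its neighbours in the fuse are driven on from then on.

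\begin{lemma}[The alarm stays silent]\label{lem:slow}
In the two slow cases, if \(p(0)=0\), then \(z_i\le\delta\) for all \(i\) up to time \(T_0=0.07(M-2)/(D+1)\).
\end{lemma}

\begin{proof}
Let \(t_0\) be the minimum of \(T_0\) and the first time at which some \(z_i\) equals \(2\delta\). We show that every \(z_i\) is driven off on \([0,t_0]\). This gives \(z_i\le\delta\) on that interval, and hence \(t_0=T_0\). All times below lie in \([0,t_0]\).

\smallskip
\noindent\emph{Step 1: The speed of the fuse.}
Let \(\tau_i\) be the first time at which \(x_i=0.08\), or \(\infty\) if there is none. Before \(\tau_i\), the nodes \(x_k,w_k,y_k\) with \(k>i\) are all driven off as long as they are all at most \(2\delta\). They therefore stay at most \(\delta\) until \(\tau_i\). Since \(x_{i+1}'\le D+1\), we get \(\tau_{i+1}\ge\tau_i+0.07/(D+1)\). Thus \(\tau_{M-1}\ge T_0\), and \(w_M\le\delta\) throughout.

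\smallskip
\noindent\emph{Step 2: The sensors.}
Fix \(i<M\), and recall that \(r_w=r_y=1\). Until the first time \(\tau\) at which \(x_i=0.18\), the node \(w_i\) is driven off, so \(w_i\le\delta\). After \(\tau\), the node \(x_i\) is driven on, so
\[
  x_i(\tau+s)\ge1-\delta-0.82\,e^{-r_xs}.
\]
For \(s\ge0.4\), the right side is at least \((\theta+2)/100\) in both slow cases. So \(y_i\) is driven on from time \(\tau+0.4\). Up to that time \(w_i-y_i\le w_i\le\delta+0.4\), and afterwards \((w_i-y_i)'\le\delta-(w_i-y_i)\). Hence \(w_i-y_i\le0.41\) throughout.

\smallskip
The two steps give \(\varphi_{z_i}\le41+8\cdot10^5\delta-50\le-1\) for every \(i\le M\), as required.
\end{proof}

Let \(p^*\) have the value \(0\) at the nodes \(y_i\) and the value \(1\) at all other nodes.

\begin{lemma}[The alarm fires]\label{lem:fast}
In the two fast cases, for every \(p(0)\), we have \(\max_a|p_a-p^*_a|\le2\delta\) on \([T_1,M]\), where \(T_1=11+2\log_2M+3\log(1/\delta)\).
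\end{lemma}

\begin{proof}
We first show that some \(z_i\) reaches \(0.01\) by time \(11\). If \(x_M(0)\ge0.11\), then \(x_M\ge0.99\) from time \(5\), and \(w_M\ge0.99\) from time \(10\). After that \(z_M\) is driven on, and it reaches \(0.01\) by time \(11\).

Otherwise, let \(i\) be the least index with \(x_i(0)<0.11\). Then \(x_{i-1}(0)\ge0.11\), so \(x_i\) is driven on at all times. It increases through the range \([0.21,(\theta-1)/100]\) before time \(5\). Since \(r_x=1\), we have \(x_i'\le1-x_i\), and the crossing lasts at least
\[
  \log\frac{0.79}{0.61}>0.25\quad\text{if }\theta=40,\qquad
  \log\frac{0.79}{0.06}>2.5\quad\text{if }\theta=95.
\]
In both fast cases this exceeds \(1.5/r_w+0.2\). During the crossing, \(w_i\) is driven on, and \(y_i\) is driven off or is identically zero. Thus
\[
  (w_i-y_i)'\ge r_w\bigl(1-2\delta-(w_i-y_i)\bigr).
\]
After time \(1.5/r_w\) within the crossing, \(w_i-y_i\ge1-2\delta-2e^{-1.5}>0.55\). So \(z_i\) is driven on for at least \(0.2\) units of time, and it reaches \(0.01\).

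Once \(z_i\ge0.01\), every \(z_j\) with \(j\approx i\), including \(z_i\), has input at least \(1000-150\). These nodes are driven on from then on, and they reach \(0.01\) within one unit of time. The tree has diameter at most \(2\log_2M\), so all \(z_j\) are driven on from time \(11+2\log_2M\). After a further time \(\log(1/\delta)\) they are all at least \(1-2\delta\). From then on every \(w_j\) is driven on and every \(y_j\) is driven off. After another \(\log(1/\delta)\), these nodes are within \(2\delta\) of \(p^*\), and every \(x_j\) is driven on by \(w_j\). A third interval of the same length finishes the proof.
\end{proof}

\subsection{Coalescence after the alarm}

Let \(\sigma^*\) be the configuration equal to \(p^*_a\) on population \(a\). A site is \emph{defective} if its spin differs from \(\sigma^*\). Lemma~\ref{lem:fast} makes defects sparse, but a bound in total variation requires that they also forget the initial state.

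\begin{lemma}[Mixing in the fast cases]\label{lem:couple}
In the two fast cases, the distance to equilibrium from the worst initial state is at most \(1/n\) at time \(T_1+NL\), where \(N=10\ceil{\log_2n}\).
\end{lemma}

\begin{proof}
Run two copies under the standard coupling of Section~\ref{sec:ferro}, one from an arbitrary state and one from \(\pi\). The coupling need not be monotone now. Call the update of a site \emph{noisy} if its uniform variable is within \(e^{-\beta}\) of \(0\) or \(1\). Put \(k=D/\Lambda\).

At \(\sigma^*\), every \(\psi(a,u)\) has modulus at least \(40\) and favours the value \(p^*_a\). Each defective neighbour changes it by at most \(\Lambda/D\). Even allowing for an arbitrary spin at the other site of the block, we obtain:
\begin{equation}\label{eq:rule}
  \text{\parbox{0.8\textwidth}{a site that has fewer than \(k\) defective neighbours just before a non-noisy update is not defective just after it.}}
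\end{equation}

Let \(I_l=(T_1+(l-1)L,\,T_1+lL]\) for \(1\le l\le N\). Let \(A_l\) be the set of sites that are defective in at least one copy at some time in the closure of \(I_l\). We work on the following event:
\begin{enumerate}
\item[(i)] in each copy, every population has at most \(3\delta m\) defects at all times in \([T_1,T_1+NL]\);
\item[(ii)] in each \(I_l\), at most \(\delta m\) sites of each population have a noisy update.
\end{enumerate}
By Lemmas~\ref{lem:ode} and~\ref{lem:fast}, (i) fails with probability at most \(2n^{-2}\). In the fast cases, a block has at most one site in each population. Each count in (ii) is therefore dominated by a Poisson variable of mean \(2bmLe^{-\beta}\le\delta m/4\). For large \(C_0\), (ii) fails with probability at most \(n^{-2}\).

\smallskip
\noindent\emph{Step 1: The sets \(A_l\) are sparse.}
Let \(U,U'\subset X\) have at most \(30\delta m\) elements each. The expander mixing lemma bounds the number of adjacent pairs in \(U\times U'\) by
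\begin{equation}\label{eq:eml}
  D|U||U'|/m+3\sqrt{D|U||U'|}\le31\delta D\sqrt{|U||U'|}.
\end{equation}

We claim that \(A_l\) has at most \(13\delta m\) sites in each population. Start with the sites that are defective in some copy at the start of \(I_l\), or have a noisy update in \(I_l\). There are at most \(7\delta m\) of them in each population. Add the other sites of \(A_l\) one at a time, in the order in which they first become defective. By~\eqref{eq:rule}, each has at least \(k\) neighbours among the sites already present.

Suppose that some population exceeds \(13\delta m\), and stop when this first happens. At least \(6\delta m\) of its sites have been added, and they account for at least \(6\delta mk\) adjacent pairs. Every population has at most \(14\delta m\) sites present, so~\eqref{eq:eml} allows at most \(6\cdot31\delta D\cdot14\delta m\) such pairs. This is less than \(6\delta mk\), because \(\delta\Lambda=10^{-4}\). The claim follows.

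Now let \(U\subset A_{l-1}\cup A_l\). Sum~\eqref{eq:eml} over pairs of populations and use \(\sqrt{st}\le(s+t)/2\). This shows that
\begin{equation}\label{eq:sparse}
  U\text{ contains at most }186\,\delta D|U|\le k|U|/8\text{ ordered pairs of adjacent sites.}
\end{equation}

\smallskip
\noindent\emph{Step 2: A surviving disagreement needs many rare events.}
Define a graph \(\Gamma\) on \(V\times\{1,\dots,N\}\) by joining \((v,l)\) and \((v',l')\) if \(|l-l'|\le1\) and \(v,v'\) are within distance two in \(G\). Its closed neighbourhoods have at most \(g\) points. Let \(A=\{(v,l):v\in A_l\}\).

For \(l\ge2\), call \((v,l)\) \emph{exceptional} if \(v\) has a noisy update in \(I_{l-1}\cup I_l\), or if the clock of the singleton \(\{v\}\) does not ring in \(I_{l-1}\). This has probability at most \(\varepsilon_0\). Suppose that \((v,l)\in A\), \(l\ge2\), is not exceptional. Apply~\eqref{eq:rule} to the last update of \(v\) at or before a time in the closure of \(I_l\) at which it is defective. It follows that \(v\) has at least \(k\) neighbours in \(A_{l-1}\cup A_l\).

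Suppose that the copies disagree at some site \(v_0\) at time \(T_1+NL\), and put \(o=(v_0,N)\). A site of disagreement is defective in one copy. If the copies disagree at \(v\) just after an update of \(v\), they disagreed just before it at a site within distance two of \(v\). Tracing back gives a \(\Gamma\)-path in \(A\) from \(o\) to level \(1\).

Let \(C_j\) be the component of \(o\) in the part of \(A\) at levels at least \(j\). Then \(C_{j+1}\subset C_j\) and \(N-j+1\le|C_j|\le nN\). Since \(2^{N/2}>nN\), there is \(j\le N/2\) with \(|C_j|\le2|C_{j+1}|\). Put \(s=|C_j|\), so that \(s\ge N/2\). At most \(s/2\) points of \(C_j\) are at level \(j\).

For \(l>j\), let \(U_l\) be the set of sites \(v\) with \((v,l-1)\in C_j\) or \((v,l)\in C_j\). If \((v,l)\in C_j\) is not exceptional, then \(v\) has at least \(k\) neighbours in \(U_l\). By~\eqref{eq:sparse}, there are at most \(|U_l|/8\) such points at level \(l\), and so at most \(s/4\) above level \(j\). Hence \(C_j\) contains at least \(s/4\) exceptional points.

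\smallskip
\noindent\emph{Step 3: Counting.}
Any \(s/4\) points contain \(s/(4g)\) points that are pairwise nonadjacent in \(\Gamma\). The events that these are exceptional depend on disjoint parts of the marked clocks, so they are independent. There are \(n\) choices of \(o\), at most \((eg)^s\) connected sets of size \(s\) containing \(o\), and \(2^s\) subsets of each. By~\eqref{eq:constants}, the probability that (i) and (ii) hold and the copies still disagree is at most
\[
  n\sum_{s\ge N/2}\bigl(2eg\,\varepsilon_0^{1/(4g)}\bigr)^s\le2n\,2^{-N/2}\le2n^{-4}.
\]
The total probability of disagreement is at most \(3n^{-2}+2n^{-4}\le1/n\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Take \(\theta=40\) for (a) and \(\theta=95\) for (b). Since \(T_1+NL=O(\log n)\), Lemma~\ref{lem:couple} gives the upper bound for the fast dynamics.

Starting the fast dynamics from \(\pi\), Lemmas~\ref{lem:ode} and~\ref{lem:fast} show that \(\pi(\bar\sigma_{z_1}>1/2)\ge1-n^{-2}\). The slow dynamics has the same stationary law. Start it from \(\zero\). By Lemmas~\ref{lem:ode} and~\ref{lem:slow}, \(\bar\sigma_{z_1}(T_0)\le2\delta\) with probability at least \(1-n^{-2}\). Its distance to equilibrium at time \(T_0\) is therefore at least \(1-2n^{-2}\). Since \(T_0\ge cn/\log n\), the theorem follows.
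\end{proof}

\section{Concluding remarks and open problems}\label{sec:remarks}

\begin{enumerate}
\item \emph{The remaining logarithm.} The last part of Theorem~\ref{thm:ferro} loses a factor \(\log n\) only through the bound \(d_\cB\le n\,d^*_\cB\). It would hold with a constant if \(t_\cB(1/4)\le Ct^*_\cB\) for all ferromagnets and block systems, that is, if the extremal states were always the slowest up to a constant. We have not proved or disproved this.

\item \emph{Extra updates.} In Theorem~\ref{thm:sep}(b), the block dynamics performs every single-site update and some edge updates as well. The additional updates raise the mixing time from \(O(\log n)\) to \(\Omega(n/\log n)\). So without monotonicity, censoring can fail by a nearly linear factor in time.

\item \emph{Optimal mixing and entropy.} Suppose that \(\pi\) satisfies approximate tensorisation of entropy with constant \(A\), meaning \(\operatorname{Ent}_\pi f\le A\sum_v\pi(\operatorname{Ent}_vf)\) for all \(f\ge0\). Then every block dynamics containing the singletons contracts relative entropy at rate \(1/A\), and it mixes in time \(O(A\log n)\). In Theorem~\ref{thm:sep}(b) we must therefore have \(A=\Omega(n/\log^2n)\), although the single-site dynamics mixes in time \(O(\log n)\).

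\item \emph{Lattices and zero field.} Our separating models use expanders, external fields, and blocks that cover some vertices more often than others. Can the ratio of mixing times be polynomial in zero field, or for a translation-invariant model on a lattice torus with translation-invariant blocks?
\end{enumerate}

\end{document}
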